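# Almost positive curvature on Tapp's bundles, generalized Eschenburg spaces and Bazaikin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tapp constructed quasi-positively curved metrics on the unit tangent bundles of $\mathbb{CP}^n$, $\mathbb{HP}^n$ and $\mathbb{OP}^2$, and on two further families of homogeneous bundles. We prove that all of these manifolds admit metrics of positive sectional curvature on an open dense set. We prove the same for every generalized Eschenburg space of dimension at least 11, for every Bazaikin space, and for four further infinite families of quaternionic biquotients.

## 1. Introduction

A metric with $\sec\ge0$ is *quasi-positively curved* if all planes at some point have positive curvature. It is *almost positively curved* if such points are dense. Petersen and Wilhelm [PW] asked whether the first property can always be improved to the second. Tapp [T, Theorem 1.1] proved that the following manifolds admit quasi-positive curvature:

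1. $T^1\mathbb{CP}^n$, $T^1\mathbb{HP}^n$ and $T^1\mathbb{OP}^2$;
2. $M_{k,l}=U(n+1)/\{\operatorname{diag}(z^k,z^l,A): z\in U(1),\,A\in U(n-1)\}$, for $k\neq0$ and $n\ge2$;
3. $Sp(n+1)/\{\operatorname{diag}(z,1,A):z\in Sp(1),\,A\in Sp(n-1)\}$, for $n\ge2$.

### Previous results

- Wilking [W] proved that $M_{k,l}$ admits almost positive curvature when $kl<0$.
- DeVito [D] did the same for (3) when $n=2$. He showed that Tapp's metric on (3) is not almost positively curved when $n\ge3$.
- Kerin [K1] extended quasi-positivity from (2) to all generalized Eschenburg spaces; see also [DW]. DeVito and West [DW] determined which of the cohomogeneity two examples are almost positively curved in Wilking's metric. Infinitely many are. Infinitely many are not, including $T^1\mathbb{CP}^n$.
- Kerr and Tapp [KT] found further quasi-positively curved bundles: a $\mathbb{CP}^{2n-1}$-bundle over $\mathbb{HP}^n$, a bundle over $\mathbb{HP}^2$ with fibre the Berger space $B^7$, and a $\mathbb{CP}^2$-bundle over $S^6$. Almost positivity is known for the first when $n=2$ [D], and for the third [DN].
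- Infinitely many Bazaikin spaces are positively curved [Ba], and all admit quasi-positive curvature [DS]. For the usual metrics, only one is almost positively curved without being positively curved [K2, DS]. Wilking's metric also fails to be almost positively curved in general [DF].

### New results

**Theorem A.** *Every manifold in Tapp's list (1)–(3) admits almost positive curvature. So do the Kerr–Tapp $\mathbb{CP}^{2n-1}$-bundles over $\mathbb{HP}^n$ and their $B^7$-bundle over $\mathbb{HP}^2$.*

Most of Theorem A is a special case of a more general result. Let $\mathbb F\in\{\mathbb C,\mathbb H\}$, let $S$ be the group of unit scalars, and let $V_2(\mathbb F^N)$ be the Stiefel manifold of $N\times2$ matrices with orthonormal columns. Let $S$ act by
$$t\cdot Y=\operatorname{diag}(t^{p_1},\dots,t^{p_N})\,Y\operatorname{diag}(t^{q_1},t^{q_2})^{-1}.\tag{1.1}$$
The exponents are integers if $\mathbb F=\mathbb C$, and lie in $\{0,1\}$ if $\mathbb F=\mathbb H$.

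**Theorem B.** *If $N\ge4$ and the action (1.1) is free, then $V_2(\mathbb F^N)/S$ admits almost positive curvature.*

For $\mathbb F=\mathbb C$ these quotients are all the generalized Eschenburg spaces of dimension at least 11. For $\mathbb F=\mathbb H$ they are six pairwise non-homeomorphic manifolds in each dimension $8N-9$ (§7). Two of the six are in Tapp's list. To my knowledge, the other four were not known to admit even quasi-positive curvature.

**Theorem C.** *Every Bazaikin space admits almost positive curvature.*

The metrics constructed here are real analytic, and are positively curved on an open set of full measure. We make no claim about strictly positive curvature, or about the inhomogeneous 7-dimensional Eschenburg spaces.

### Method and credit

The metrics combine Wilking's doubling construction [W] with iterated Cheeger deformations [C, E]. The normal forms in Lemma 4.1 are variants of those in [W, K1, DW]. Gao and Liu [GL] used nested deformations and semialgebraic dimension estimates to remove an open set of flat points on finite quotients of the Wallach spaces of dimensions 12 and 24. The subgroup chains in §5 are essentially theirs.

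Our main tools are Lemma 3.2 and Proposition 5.2. They bound, for *every* abelian plane meeting the centre trivially, the set of positions in which it survives a long chain of deformations. We compare these bounds with the dimension of the family of planes that must be removed.

## 2. The metrics

All sets whose dimension we estimate are semialgebraic. *Generic* means outside a semialgebraic set of positive codimension. We use the following standard rules [BCR, §§2.8, 9.3].

- The dimension of the source of a map is at most the dimension of its image plus the largest fibre dimension.
- If $Y$ is a manifold, the generic fibre of a map $X\to Y$ has dimension at most $\dim X-\dim Y$.
- The union of a $k$-dimensional family of sets of codimension at least $c$ has codimension at least $c-k$.

Let $G$ be a compact connected Lie group with a bi-invariant metric. Fix closed subgroups $K\subset H\subset G$ and a chain $G\supset L_1\supset\dots\supset L_r$. A *plane* is a real 2-dimensional subspace. Call a plane in $\mathfrak g$ *$L$-flat* if it is abelian and its orthogonal projections to all the $\mathfrak l_j$ are abelian. Put
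$$\mathcal Z=\{\text{planes }\mathfrak a\subset\mathfrak k^\perp:\ \mathfrak a\text{ and its projection to }\mathfrak h\text{ are abelian}\}.$$

Let $U\subset G\times H$ be a closed subgroup containing $1\times K$, whose first projection normalizes every $L_j$. Assume that the action $(u_1,u_2)\cdot g=u_1gu_2^{-1}$ is free modulo a finite kernel.

**Proposition 2.1.** *The quotient $G/\!/U$ has a real analytic metric with $\sec\ge0$ and the following property. If there is a zero-curvature plane at $[g]$, then there is $\mathfrak a\in\mathcal Z$ such that $\operatorname{Ad}_g\mathfrak a$ is $L$-flat and*
$$\langle \operatorname{Ad}_g\zeta,Y_1\rangle=\langle\zeta,Y_2\rangle\qquad\text{for all }\zeta\in\mathfrak a,\ (Y_1,Y_2)\in\mathfrak u.\tag{2.1}$$

*Proof.* Give $P=L_r\times\dots\times L_1\times G\times H$ the product bi-invariant metric, and let $\pi:P\to G$ be multiplication. The fibres of $\pi$ are the orbits of a free isometric action of $L_r\times\dots\times L_1\times H$, which inserts an element and its inverse between neighbouring factors. Thus $G$ inherits a metric, which is right $H$-invariant.

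This metric is also $U$-invariant. Indeed, $(u_1,u_2)$ lifts to the isometry of $P$ that acts as given on $G$, conjugates each $L_j$ by $u_1$, and conjugates $H$ by $u_2$. We obtain a Riemannian submersion $P\to G/\!/U$, so $\sec\ge0$.

In the left trivialization at $(1,\dots,1,g,1)$, the adjoint of $d\pi$ with respect to the bi-invariant metrics is
$$\zeta\longmapsto\big((\operatorname{Ad}_g\zeta)_{\mathfrak l_r},\dots,(\operatorname{Ad}_g\zeta)_{\mathfrak l_1},\ \zeta,\ \zeta_{\mathfrak h}\big).$$
The horizontal vectors of $P\to G/\!/U$ are the images of those $\zeta$ that satisfy (2.1). Such $\zeta$ lie in $\mathfrak k^\perp$. By O'Neill's formula, a zero-curvature plane lifts to a horizontal abelian plane. Taking its components gives the assertion. ∎

Call $g$ *bad* if such a plane $\mathfrak a$ exists. To prove almost positivity, it suffices to show that a generic $g$ is not bad.

In all our applications, $L_1=H$ and $B=G/H$ is a rank one symmetric space, with base point $o$ and decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak p$. If an abelian plane has abelian $\mathfrak h$-projection, then its $\mathfrak p$-projection is abelian too, and so has dimension at most one. Hence:

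> An abelian plane with abelian $\mathfrak h$-projection meets $\mathfrak h$ nontrivially. (2.2)

For an abelian plane $\mathfrak a$, let $\operatorname{Fix}(\mathfrak a)\subset B$ be the union of the zero sets of the Killing fields $0\ne\zeta\in\mathfrak a$. Only finitely many different zero sets occur, because a torus action on $B$ has finitely many isotropy algebras. By (2.2), if $\operatorname{Ad}_g\mathfrak a$ is $L$-flat, then $g^{-1}o\in\operatorname{Fix}(\mathfrak a)$.

## 3. Commuting compressions

Let $d=\dim_{\mathbb R}\mathbb F$, and let $G(m)$ be $U(m)$ or $Sp(m)$ accordingly. Scalars act on $\mathbb F^m$ from the right, and orthogonality in $\mathbb F^m$ is Hermitian. We identify $g\in G(m)$ with the orthonormal frame $(e_1,\dots,e_m)$ of columns of $g^{-1}$. Then $\operatorname{Ad}_g\zeta$ has entries $e_i^*\zeta e_j$.

The *compression* of $\zeta$ to a subspace is its restriction followed by orthogonal projection. A frame is *flat* for an abelian plane $\mathfrak b$ if the compression of $\mathfrak b$ to $\operatorname{span}(e_j,\dots,e_m)$ is abelian for every $j$. This holds whenever $\operatorname{Ad}_g\mathfrak b$ is $L$-flat for the *standard chain*
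$$L_j=G(1)^j\times G(m-j),\qquad 1\le j\le m-1.$$

An abelian $\mathfrak b$ has an orthonormal eigenbasis $f_j$, with $\zeta f_j=f_j\,i\lambda_j(\zeta)$. We call the real linear forms $\lambda_j$ its *weights*. The zero set of $\zeta$ in $\mathbb{FP}^{m-1}$ is its set of eigenlines. It consists of $P(\ker\zeta)$ and one copy of $\mathbb{CP}^{k-1}$ for each nonzero value taken exactly $k$ times by the $\lambda_j(\zeta)$ if $\mathbb F=\mathbb C$, or by the $|\lambda_j(\zeta)|$ if $\mathbb F=\mathbb H$. In particular, if $\zeta$ is noncentral and $m\ge3$, its zero set has codimension at least $d$.

For a unit vector $e$, the elements with zero compression to $e^\perp$ form the space
$$\mathfrak n_e=\{e\sigma e^*+we^*-ew^*:\ \sigma\in\operatorname{Im}\mathbb F,\ w\perp e\}.$$
We record three elementary facts.

**(E1)** A nonzero $\zeta\in\mathfrak n_e$ has image $\operatorname{span}(e,w)$. If $w\ne0$, its two nonzero weights can be chosen with $\lambda_1\lambda_2=-|w|^2$ and $|\lambda_1+\lambda_2|=|\sigma|$.

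**(E2)** If a frame is flat for $\mathfrak b$, then $[e_1]\in\operatorname{Fix}(\mathfrak b)$. Also, commuting elements of $\mathfrak n_e$ are linearly dependent over $\mathbb R$.

To see this, let $\zeta,\zeta'$ commute, and let $w,w'$ be the $e^\perp$-components of $\zeta e,\zeta'e$. The compressions to $e^\perp$ commute exactly when $ww'^*=w'w^*$, that is, when $w,w'$ are $\mathbb R$-dependent. This gives the first assertion. For the second, we may now assume $w'=0$ and $\sigma'\neq 0$. Commutation then gives $w\sigma'=0$ and $[\sigma,\sigma']=0$.

**(E3)** For $\zeta\ne0$, the set $\{[e]:\zeta\in\mathfrak n_e\}$ has dimension at most one. If $\zeta$ has exactly two nonzero weights $\lambda_1,\lambda_2$, of opposite signs, then each such line $[e]$ has a generator in $\operatorname{span}_{\mathbb C}(f_1,f_2)$.

In rank one, $[e]$ is the image of $\zeta$. In rank two, the line orthogonal to $e$ in the image is generated by some $f_1+f_2\beta$ with $\lambda_1i+\lambda_2\bar\beta i\beta=0$. The solutions $\beta$ form at most a circle, and they are complex if $\lambda_1\lambda_2<0$.

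Call an exponent vector $p$ *noncentral* if it is nonconstant ($\mathbb F=\mathbb C$), or a nonzero element of $\{0,1\}^m$ ($\mathbb F=\mathbb H$). Define
$$\mu_\zeta(e_1,\dots,e_m)=\sum_jp_j\,e_j^*\zeta e_j\in\operatorname{Im}\mathbb F.$$

**Lemma 3.1.** *Let $p$ and $\zeta\in\mathfrak g(m)$ be noncentral.*

(a) *Every level set of $\mu_\zeta$ has codimension at least $1$ in $G(m)$.*

(b) *If $\zeta$ is also singular, every level set has codimension at least $d-1$.*

*Proof.* (a) The map is analytic, so it suffices to show that it is nonconstant. Over $\mathbb C$, put eigenvectors with different weights in two positions with different $p_j$, and swap them. Over $\mathbb H$, put an eigenvector with nonzero weight in a position with $p_j=1$, and multiply it by unit scalars.

(b) Only $\mathbb F=\mathbb H$ remains. Assume $p_1=1$, and write $\mu_\zeta=\nu+R$ with $\nu=e_1^*\zeta e_1$. Fix a level $y$.

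The set $\{\nu=0\}$ has codimension at least 3. Indeed, $\{\zeta e_1=0\}$ has codimension at least 4. At the other zeros, varying $e_1$ in the directions $(\zeta e_1)\mathbb H$ shows that $\nu$ is a submersion.

Next, $|\nu|^2-|y-R|^2$ is not identically zero. If $p_j=0$ for all $j\geq2$, this holds because $|\nu|$ is nonconstant. Otherwise, take $e_1\in\ker\zeta$ and apply (a) to $R$ on $e_1^\perp$.

Thus $\{|\nu|=|y-R|\}$ has codimension at least 1. It is a union of 3-dimensional orbits of the action $e_1\mapsto e_1t$, $t\in Sp(1)$. In each orbit with $\nu\ne0$, the equation $\nu=y-R$ defines a circle. The total codimension is therefore at least 3. ∎

Call $e$ *degenerate* for $\mathfrak b$ if some nonzero element of $\mathfrak b$ has central compression to $e^\perp$. Over $\mathbb H$, central means zero.

**Lemma 3.2.** *Let $\mathfrak b\subset\mathfrak g(m)$ be an abelian plane meeting the centre trivially.*

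(a) *The degenerate points of $\operatorname{Fix}(\mathfrak b)$ form a set of dimension at most $2$.*

(b) *The flat frames for $\mathfrak b$ have codimension at least $d(m-1)-2$.*

(c) *Suppose $p_{m-1}\ne p_m$ (over $\mathbb C$) or $p_m=1$ (over $\mathbb H$). Let $\psi:\mathfrak b\to\operatorname{Im}\mathbb F$ be linear. Then the flat frames with $\mu_\zeta=\psi(\zeta)$ for all $\zeta\in\mathfrak b$ have codimension at least $d(m-1)-1$.*

*Proof.* The hypothesis forces $m\ge3$ over $\mathbb C$ and $m\ge2$ over $\mathbb H$.

(a) If $e$ is degenerate, then $0\neq\zeta-\kappa\in\mathfrak n_e$ for some $\zeta\in\mathfrak b$ and some central $\kappa$. By (E1), the image of $\zeta-\kappa$ contains $e$ and lies in one of the finitely many spaces $E=\operatorname{span}(f_i,f_j)$. Over $\mathbb C$ this proves the claim.

Over $\mathbb H$ we have $\kappa=0$. If restriction to $E$ is injective on $\mathfrak b$, then $\operatorname{Fix}(\mathfrak b)\cap P(E)$ is a finite union of points and 2-spheres. Otherwise $\zeta$ is determined up to scale by $E$, and (E3) applies.

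(b), (c) We use induction on $m$ and split the flat frames according to $e_1$. By (E2), $[e_1]\in\operatorname{Fix}(\mathfrak b)$.

By (a), the frames with degenerate $e_1$ have codimension at least $d(m-1)-2$. For any $e_1$, some $\zeta\in\mathfrak b$ has noncentral compression to $e_1^\perp$. Otherwise, subtracting central elements would produce an abelian plane in $\mathfrak n_{e_1}$, contrary to (E2). In case (c), Lemma 3.1(a) applied to $(e_2,\dots,e_m)$ therefore adds one to the codimension.

If $e_1$ is nondegenerate, the compression of $\mathfrak b$ is an abelian plane in $\mathfrak g(m-1)$ meeting the centre trivially. This is impossible for the smallest allowed $m$, which starts the induction. For larger $m$, the condition $[e_1]\in\operatorname{Fix}(\mathfrak b)$ has codimension at least $d$. Adding the inductive bound for $(e_2,\dots,e_m)$ finishes the proof. In (c), the new linear map is $\zeta\mapsto\psi(\zeta)-p_1e_1^*\zeta e_1$. ∎

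## 4. Proof of Theorem B

Let $x,v$ be the first two standard basis vectors of $\mathbb F^N$. Apply Proposition 2.1 with the standard chain and
$$G=G(N),\qquad H=G(1)\times G(N-1),\qquad K=G(N-2),$$
$$U=\{(\operatorname{diag}(t^{p_1},\dots,t^{p_N}),\operatorname{diag}(t^{q_1},t^{q_2},C)):t\in S,\ C\in K\}.$$
Condition (2.1) becomes
$$\sum_jp_j\,e_j^*\zeta e_j=q_1\,x^*\zeta x+q_2\,v^*\zeta v\qquad(\zeta\in\mathfrak a).\tag{4.1}$$

Freeness implies $(p_i,p_j)\ne(q_1,q_2)$ for $i\ne j$. We may permute the entries of $p$, and those of $q$. Over $\mathbb C$ we may also subtract a common integer from all exponents. So we may assume one of the following.

- **Case I:** $p=0$ and $q_1\ne0$.
- **Case II:** $p_{N-1}\ne p_N$ (over $\mathbb C$) or $p_N=1$ (over $\mathbb H$), and $p_1,q_1,q_2$ are not all equal.

The last condition can be arranged because $N\ge4$: if $q_1=q_2$, then at most one $p_j$ equals $q_1$.

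Write $e=e_1$, $a=|x^*e|$, $b=|v^*e|$ and $c=\sqrt{1-a^2-b^2}$. We assume throughout that $a,b,c>0$, which is a generic condition. We will show that, for generic $e$, a generic completion $(e_2,\dots,e_N)$ is not bad.

### Step 1. The planes in $\mathcal Z$

**Lemma 4.1.** *Each $\mathfrak a\in\mathcal Z$ has a basis*
$$\xi=x\sigma x^*+wx^*-xw^*,\qquad \eta=xsx^*+X,\qquad\text{where } X=v\tau v^*+zv^*-vz^*\ne0.$$
*Here $\sigma,s,\tau\in\operatorname{Im}\mathbb F$, $w\perp x$ and $z\perp x,v$, and one of the following holds.*

- (A) *$s=0$ and $w\perp v,z$.*
- (B) *$s\ne0$, $w\ne0$, $Xw=ws$, $\sigma\in\mathbb Rs$, and $z\ne0$.*
- (C) *As in (B), but with $z=0$.*

*Proof.* The compressions to $x^\perp$ commute and lie in the space $\mathfrak n_v$ of $\mathfrak g(N-1)$. By (E2), some nonzero $\xi\in\mathfrak a$ lies in $\mathfrak n_x$.

If $w=0$, every element of $\mathfrak a$ preserves $\operatorname{im}\xi=x\mathbb F$, and acts there by a real multiple of $\sigma$. This gives (A).

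If $w\ne0$, choose $0\ne\eta\in\mathfrak a\cap\mathfrak h$ by (2.2). The equation $[\xi,\eta]x=0$ says that $[\sigma,s]=0$ and $Xw=ws$. In particular $X\ne0$. If $s=0$, then $w\perp\operatorname{im}X=\operatorname{span}(v,z)$, which is (A). Otherwise (B) or (C) holds. ∎

In type (A), the images of $\xi$ and $\eta$ are orthogonal, and contain $x$ and $v$ respectively. In type (C), all images lie in $\operatorname{span}(x,v)$.

In type (B), there are unit generators $x',v',z'$ of $x\mathbb F,v\mathbb F,z\mathbb F$ in which the matrices of $\xi$ and $\eta$ are complex. To see this, first choose $x'$ so that $s\in\mathbb Ri$. Then multiply $v$ and $z/|z|$ by a common unit scalar so that $w=v'w_1+z'w_2$ with $w_2\geq0$. The equation $Xw=ws$ reads
$$|z|w_1=w_2s,\qquad \tau w_1-|z|w_2=w_1s.$$
Hence $w_1,w_2\ne0$ and $w_1,\tau\in\mathbb Ri$, as claimed.

Thus $E=\operatorname{span}_{\mathbb C}(x',v',z')$ has a common orthonormal eigenbasis $f_1,f_2,f_3$. Here $f_1,f_2$ are the eigenvectors of $\xi$ in $\operatorname{span}_{\mathbb C}(x',w)$, and $f_3\perp x,w$. Since $w_1,w_2\ne0$, each $z'^*f_j$ is nonzero. Elements of $\mathfrak a$ have zero $z'z'$-entry. By dimension, $\mathfrak a$ therefore consists of exactly those operators, diagonal in the $f_j$ and zero on their orthogonal complement, whose weights satisfy
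$$\sum_{j=1}^3|z'^*f_j|^2\lambda_j=0.\tag{4.2}$$
In particular, every nonzero element of $\mathfrak a$ has weights of both signs.

### Step 2. A dimension bound

Put $D=d(N-2)-2$.

**Lemma 4.2.** *For generic $e$, the set $\mathcal Z_e=\{\mathfrak a\in\mathcal Z:[e]\in\operatorname{Fix}(\mathfrak a)\}$ has dimension at most $D$. Its subset with $\sigma=0$ has dimension at most $D-1$.*

*Proof.* It suffices to show that the pairs $(\mathfrak a,[e])$ with $[e]\in\operatorname{Fix}(\mathfrak a)$ and $a,b,c>0$ form a set of dimension at most
$$D+d(N-1)=d(2N-3)-2,$$
and of dimension at most one less than this when $\sigma=0$.

*Type (A).* Orthogonal pairs $(w,z)$ in $\mathbb F^{N-2}$ have dimension $d(2N-5)$. Adding $\sigma,\tau$ and removing two real scalings, the planes have dimension at most $d(2N-3)-4$. Each of the conditions $\sigma=0$ and $\tau=0$ lowers this bound by $d-1$.

Suppose $e$ is an eigenvector of $\alpha\xi+\beta\eta\ne0$. Its components in $\operatorname{im}\xi$ and $\operatorname{im}\eta$ are both nonzero. Hence the eigenvalue, $\alpha$ and $\beta$ are all nonzero. By (E1), the relevant weight has multiplicity at most two, except that over $\mathbb H$ each of $\sigma=0$ and $\tau=0$ can raise it by one.

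So $[e]$ ranges over a set of dimension at most 2, increased over $\mathbb H$ by 2 for each such condition. In both fields, each condition lowers the total bound by one. This gives both claims.

*Type (B).* Up to real scale, $X$ has $d(N-1)-2$ parameters. The vector $w$ lies in one of two $\mathbb F$-lines, and so has $d-1$ parameters up to real scale. The only exception is $\mathbb F=\mathbb H$ and $\tau=0$, where $w$ gains two parameters and $X$ loses three. Finally, $s$ is determined and $\sigma$ has one parameter. The planes thus have dimension at most $dN-2$, or $dN-3$ if $\sigma=0$.

By (4.2), a nonzero $\zeta\in\mathfrak a$ has rank at least two, so $\dim P(\ker\zeta)\le d(N-3)$. The other components of its zero set have dimension at most 2 over $\mathbb C$ and at most 4 over $\mathbb H$. As $N\ge4$, we get $\dim\operatorname{Fix}(\mathfrak a)\le d(N-3)$. This gives both claims.

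*Type (C).* The planes have dimension at most $2d-2$, and $\dim\operatorname{Fix}(\mathfrak a)\le d(N-2)$. The sum is $dN-2<d(2N-3)-2$. ∎

### Step 3. Planes for which $e$ is nondegenerate

Fix a generic $e$, and let $\mathfrak a\in\mathcal Z_e$ be a plane for which $e$ is nondegenerate. Apply Lemma 3.2, with $m=N-1$, to its compression to $e^\perp$.

In Case I, equation (4.1) for $\xi$ gives $\sigma=0$. These planes form a family of dimension at most $D-1$. For each of them, the flat completions have codimension at least $D$.

In Case II, the family has dimension at most $D$. For each plane, the flat completions satisfying (4.1) have codimension at least $D+1$.

In both cases, none of these planes makes a generic completion bad.

### Step 4. Planes for which $e$ is degenerate

Suppose $0\ne\zeta\in\mathfrak a$ has central compression to $e^\perp$. Its compression to $\{x,v\}^\perp$ is zero, and $\{x,v,e\}^\perp\ne0$. Hence $\zeta\in\mathfrak n_e$. By (E1), $\operatorname{im}\zeta$ contains $e$ and has dimension at most two. In types (A) and (C), such an image is orthogonal to $x$, or orthogonal to $v$, or contained in $\operatorname{span}(x,v)$. Since $a,b,c>0$, the plane has type (B).

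Exactly one weight $\lambda_k(\zeta)$ with $k\le 3$ vanishes, and the other two have opposite signs. By (E3), the line $e\mathbb F$ has a unit generator $\hat e\in E$, with $\hat e\perp f_k$. Multiply $x',v',z'$ by complex phases so that $\hat e=(a,b,c)$. In this basis, write the elements of $\mathfrak a$ as $i$ times Hermitian $3\times3$ matrices.

The basis $(x',v',z')$ is now determined by $e$ up to a common unit scalar. A complex scalar does not change the operator that a complex matrix represents. Consequently:

> For fixed $e$, each complex matrix represents a family of operators of dimension at most $\dim S/U(1)=d-2$. (4.3)

*Suppose $k=3$.* Then $f_3\perp x,e$, so $f_3$ is proportional to $(0,c,-b)$. By (4.2), $\mathfrak a$ contains $iA_0$, where
$$A_0=\begin{pmatrix}b^2&0&0\\0&b^2-c^2&bc\\0&bc&0\end{pmatrix}.$$
Indeed, $A_0$ acts by $-c^2$ on $f_3$ and by $b^2$ on its complement in $E$. In particular its compression to $e^\perp$ is nonzero.

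*Suppose $k\ne3$, say $k=2$.* Write $\hat e=y+y'$ with $y\in\mathbb Cf_1$ and $y'\in\mathbb Cf_3$. Both are nonzero, since $e$ is not an eigenvector of a rank two element of $\mathfrak n_e$. Up to scale, $\zeta=iA$ with
$$A=yy^*-y'y'^*=\hat e\hat e^*-\hat ey'^*-y'\hat e^*.$$
Put $T=\operatorname{tr}A=|y|^2-|y'|^2$. Since $y'\perp x$ and $A_{33}=0$,
$$\hat e^*A\hat e=T,\qquad A_{11}=a^2,\qquad A_{22}=T-a^2.\tag{4.4}$$
Writing $y'=(0,y_2,y_3)$, we also have
$$\operatorname{Re}y_3=c/2,\qquad by_2+cy_3=|y'|^2=(1-T)/2.$$
For fixed $T$, these equations describe the intersection of a real line with a sphere. So $T$ determines $y'$, and with it the three eigenlines, up to two choices.

Similarly, write $x'=u+u'$ with $u\in\mathbb Cf_1$ and $u'\in\mathbb Cf_2$, both nonzero, and put $A'=uu^*-u'u'^*$. Then $iA'\in\mathfrak n_x$, so $iA'\in\mathfrak a$ by (4.2). Since $|u|^2=a^2/|y|^2$,
$$A'_{11}=2|u|^2-1=\frac{4a^2}{1+T}-1,\qquad A'_{22}=0.\tag{4.5}$$
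The compression of $A'$ to $e^\perp$ is nonzero, because $f_2\perp e$.

We now impose (4.1).

**Case I.** If $k=3$, equation (4.1) for $iA_0$ gives
$$|q_1|\,b^2=|q_2|\,|b^2-c^2|.$$
If $k\ne3$, equation (4.1) for $iA'$ gives $T=4a^2-1$ by (4.5). The equation for $iA$ then gives
$$|q_1|\,a^2=|q_2|\,|3a^2-1|.$$
Since $q_1\ne0$, neither equality holds for generic $e$.

**Case II.** If $k\ne3$, equation (4.1) for $\zeta=iA$ reads
$$p_1e^*\zeta e=q_1x^*\zeta x+q_2v^*\zeta v.$$
Recall that $p_1,q_1,q_2$ are not all equal. Over $\mathbb C$, (4.4) turns the equation into $(p_1-q_2)T=(q_1-q_2)a^2$, which has at most one solution. Over $\mathbb H$, exactly one or two of the three coefficients are nonzero. So one of $|T|$, $a^2$, $|T-a^2|$ vanishes, or two of them agree. In both fields, $T$ lies in a finite set depending only on $e$.

By (4.3), every plane under consideration therefore contains an element ($iA_0$ or $iA'$) of a set that depends only on $e$ and has dimension at most $d-2$. Each such element has a nonzero compression to $e^\perp$ of rank at most two. As $\dim_{\mathbb F}e^\perp\ge3$, this compression is singular and noncentral. By Lemma 3.1(b), equation (4.1) for this element holds on a set of completions of codimension at least $d-1$. The union of these sets has positive codimension.

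Steps 3 and 4 show that a generic frame is not bad. This proves Theorem B. ∎

## 5. Bundles over $\mathbb{HP}^2$ and $\mathbb{OP}^2$

Let $G=Sp(3)$ or $F_4$, with the respective chain
$$Sp(3)\supset Sp(1)\times Sp(2)\supset Sp(1)^3\supset Sp(1)\times\Delta Sp(1)\supset\Delta Sp(1),$$
$$F_4\supset Spin(9)\supset Spin(8)\supset\dots\supset Spin(3).$$
Let $H=L_1$ and $B=G/H$. Note that $\mathfrak{sp}(2)\supset\mathfrak{sp}(1)^2\supset\Delta\mathfrak{sp}(1)$ is the chain $\mathfrak{so}(5)\supset\mathfrak{so}(4)\supset\mathfrak{so}(3)$.

**Lemma 5.1.** *Let $\mathfrak b\subset\mathfrak{so}(m)$ be an abelian plane. The set of $g\in SO(m)$ for which $\operatorname{Ad}_g\mathfrak b$ is flat for the chain $SO(m)\supset SO(m-1)\supset\dots\supset SO(3)$ has codimension at least $m-2$.*

*Proof.* Let $e=g^{-1}o\in S^{m-1}$. By (2.2), $e\in\operatorname{Fix}(\mathfrak b)$, which has codimension at least 2.

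If compression to $e^\perp$ is not injective on $\mathfrak b$, then $e$ lies in the image of a rank two element of $\mathfrak b$. Such images are sums of weight spaces, so there are finitely many. This gives codimension $m-2$.

If compression is injective, then $m\ge5$, since $\mathfrak{so}(3)$ has no abelian plane. Induction gives codimension at least $2+(m-3)$. ∎

**Proposition 5.2.** *For every abelian plane $\mathfrak a\subset\mathfrak g$, the set of $g$ for which $\operatorname{Ad}_g\mathfrak a$ is $L$-flat has codimension at least $\dim B-1$. Consequently, if $K\subset H$ and $\dim\mathcal Z\le\dim B-2$, then $G/K$ admits almost positive curvature.*

*Proof.* We fibre this set by $e=g^{-1}o\in\operatorname{Fix}(\mathfrak a)$. Along a fibre $Hg$, the projection $\mathfrak b$ of $\operatorname{Ad}_g\mathfrak a$ to $\mathfrak h$ varies by conjugation.

First suppose $\dim\mathfrak b<2$. Fix a unit vector $A\in\mathfrak p$. As $H$ is transitive on the unit sphere of $\mathfrak p$, we can choose $g$ in its fibre so that $\operatorname{Ad}_g\zeta=A$ for some $\zeta\in\mathfrak a$. An adjoint orbit meets an abelian subalgebra in a finite set, so there are finitely many such $\zeta$. For each of them, $g$ ranges over a coset of the centralizer of $A$. The Lie algebra of this centralizer lies in $\mathfrak h\oplus\mathbb RA$. Hence $e$ ranges over a set of dimension at most one, as required.

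Now suppose $\dim\mathfrak b=2$ and $G=F_4$. The weights of $\mathfrak{so}(9)$ on $\mathfrak p$ are $\frac12(\pm t_1\pm t_2\pm t_3\pm t_4)$. At most half of them vanish on a nonzero element, as one sees by changing the sign of a nonzero $t_j$. So $\dim\operatorname{Fix}(\mathfrak a)\le8$. Lemma 5.1 gives total codimension at least $8+7=15$.

Finally, suppose $\dim\mathfrak b=2$ and $G=Sp(3)$. Here $\dim\operatorname{Fix}(\mathfrak a)\le4$. For nondegenerate $e$, Lemma 5.1 with $m=5$ gives codimension at least $4+3=7$.

The degenerate $e$ have codimension at least 6 by Lemma 3.2(a). For such $e=e_1$, choose a basis $\zeta,\zeta'$ of $\mathfrak a$ with $\zeta\in\mathfrak n_e$. Then $e^*\zeta e\ne0$ because $\dim\mathfrak b=2$, and $\zeta'$ has nonzero compression to $e^\perp$ by (E2). Flatness for the last group of the chain says
$$\textstyle\sum_je_j^*\zeta'e_j\in\mathbb R\,e^*\zeta e.$$
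Choose $e_2$ with $e_2^*\zeta'e_2\ne0$ and multiply it by unit scalars. The left side then sweeps out a 2-sphere, so the condition is nontrivial. This adds one to the codimension.

The last assertion follows from Proposition 2.1 with $U=1\times K$, by taking the union over $\mathfrak a\in\mathcal Z$. ∎

We apply this to four spaces. In each, $\mathfrak m=\mathfrak h\ominus\mathfrak k$ contains no abelian plane. For the fibres $Spin(9)/Spin(7)$ and $B^7$, this is the positivity of their normal homogeneous metrics ([Be]; see [KT, Table 1]). In the other two cases it follows from (E2). By (2.2), every plane in $\mathcal Z$ is then spanned by some $X\in\mathfrak m$ and $W\in\mathfrak p$ with $[X,W]=0$. So we only need the kernels of the elements of $\mathfrak m$ acting on $\mathfrak p$.

**The space $T^1\mathbb{OP}^2=F_4/Spin(7)$.** Identify $\mathfrak p$ with $\mathbb O^2$, and use the Clifford system
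$$I_\ast(u,u')=(u,-u'),\qquad I_w(u,u')=(\bar wu',wu)\quad(w\in\mathbb O),$$
indexed by $\mathbb R^9=\mathbb R\ast\oplus\,\mathbb O$. The products $I_\alpha I_\beta$ with $\alpha\perp\beta$ span $\mathfrak{so}(9)$, and $K$ is the stabilizer of $A=(1,0)$.

The space $\mathfrak m$ is the image of the adjoint of the map $X\mapsto XA$. It therefore consists of the 2-forms $\omega(\alpha,\beta)=\langle I_\alpha I_\beta A,Y\rangle$, where $Y=(y_1,y_2)\in\operatorname{Im}\mathbb O\oplus\mathbb O$. Explicitly,
$$\omega(\ast,w)=-\langle w,y_2\rangle,\qquad\omega(w,w')=\langle wy_1,w'\rangle.$$
Right multiplication by $y_1$ is $|y_1|$ times an orthogonal complex structure. So the rotation numbers of $\omega$ are $|Y|,|y_1|,|y_1|,|y_1|$. Up to a common factor, its eigenvalues on $\mathfrak p$ are
$$i(\pm|Y|\pm|y_1|\pm|y_1|\pm|y_1|).$$
For $Y\neq 0$, the kernel has dimension 6 if $y_2=0$, has dimension 2 if $|Y|=3|y_1|$, and is zero otherwise. After projectivizing, $\dim\mathcal Z\le\max(6+5,\,13+1)=14$.

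**The space $T^1\mathbb{HP}^2$.** In the notation of Lemma 4.1, $\mathfrak m$ consists of the elements $xsx^*+X$ with $\tau=-s$. The kernel on $\mathfrak p=\mathbb H^2$ is $\{w:Xw=ws\}$.

If $s=0$, then $X$ is invertible on $\mathbb H^2$. If $s\ne0$, the weights of $X$ are, up to sign, the roots of $\lambda^2+|s|\lambda-|z|^2$. These have different absolute values. The kernel is nonzero only if one of those values is $|s|$, that is, only if $z=0$ or $|z|^2=2|s|^2$. It then has real dimension 2. Since $\dim P(\mathfrak m)=6$, we get $\dim\mathcal Z\le5+1=6$.

**The spaces $Sp(3)/(Sp(1)\times K')$.** Let $K'\subset Sp(2)$ be either the block $Sp(1)$ or the irreducible $Sp(1)$. The first choice gives Tapp's space (3) with $n=2$. The second gives the Kerr–Tapp $B^7$-bundle.

Here $\mathfrak m=\mathfrak{sp}(2)\ominus\mathfrak k'$. A nonzero singular element of $\mathfrak{sp}(2)$ is a real multiple of $uiu^*$ with $[u]\in S^7/U(1)=\mathbb{CP}^3$, and its kernel has real dimension 4. To get $\dim\mathcal Z\le6$, it suffices to show that $\{[u]:uiu^*\perp\mathfrak k'\}$ has dimension at most 3.

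For the block subgroup, this set is a 2-sphere. For the irreducible subgroup, it is the zero set of the moment map of $K'$ on $\mathbb{CP}^3$. If some $0\ne Y\in\mathfrak k'$ fixed a zero $[u]$ of the moment map, then $Yu=0$. This is impossible, since the weights of $K'$ on $\mathbb C^4$ are $\pm1,\pm3$. So zero is a regular value, and the zero set has dimension at most 3.

By Proposition 5.2, all four spaces admit almost positive curvature.

## 6. Proof of Theorem C

A Bazaikin space is the quotient of $SU(5)$ by an effectively free action
$$(t,C)\cdot g=\operatorname{diag}(t^{r_1},\dots,t^{r_5})\,g\operatorname{diag}(t^r,C)^{-1},$$
where $t\in U(1)$, $C\in Sp(2)\subset SU(4)$, the $r_j$ are odd, and $r=\sum r_j$. Put $p_j=5r_j-r$. The orbits are those of
$$U=\{(\operatorname{diag}(t^{p_1},\dots,t^{p_5}),\operatorname{diag}(t^{4r},t^{-r}C))\}\subset SU(5)\times H,\qquad H=S(U(1)\times U(4)).$$
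If all $r_j$ agree, the quotient is Berger's positively curved space $B^{13}$ [Be]. Otherwise, permute them so that $p_4\ne p_5$.

Apply Proposition 2.1 with $K=Sp(2)$ and the standard chain intersected with $SU(5)$. Badness is unchanged when $g$ is multiplied by a scalar, so we may work with frames in $U(5)$. Condition (2.1) has the form $\mu_\zeta=\psi(\zeta)$ for a fixed linear map $\psi$.

Let $x$ be the first basis vector, and identify $x^\perp$ with $\mathbb H^2$. The space $\mathfrak{su}(4)\ominus\mathfrak{sp}(2)$ consists of the real multiples of $i(\pi_E-\pi_{E'})$, where $E,E'$ are orthogonal quaternionic lines and $\pi_E$ is orthogonal projection. It contains no abelian plane, since $SU(4)/Sp(2)=S^5$ has rank one.

We claim that, modulo scalars, each $\mathfrak a\in\mathcal Z$ is spanned by
$$\xi=x\sigma x^*+wx^*-xw^*\quad\text{and}\quad i\pi_E,\qquad\text{with }w\in E'.$$
Indeed, some nonzero element of $\mathfrak a$ has zero $\mathfrak{su}(4)$-component, and so has the form $\xi$ modulo scalars. If $w=0$, then $\mathfrak a\subset\mathfrak h$ and the claim follows. If $w\ne0$, then (2.2) gives a second element, equal to $i(\alpha\pi_E+\beta\pi_{E'})$ modulo scalars. Commutation says that this operator kills $w$, which proves the claim.

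It follows that $\dim\mathcal Z\le4+4=8$, and that the planes with $w=0$ form a 4-dimensional family. If $w\ne0$, then $\xi$ vanishes on $E$ and has three distinct eigenvalues on $E^\perp$. Every nonzero element of $\mathfrak a$ then has eigenvalue multiplicities at most three, so $\dim\operatorname{Fix}(\mathfrak a)\le4$. Hence, for generic $e=e_1$, the planes with $[e]\in\operatorname{Fix}(\mathfrak a)$ form a family of dimension at most $8+4-8=4$.

Consider those planes for which $e$ is nondegenerate. By Lemma 3.2(c) with $m=4$, each makes a set of completions of codimension at least 5 bad. The union of these sets has positive codimension.

If $e$ is degenerate for $\mathfrak a$, then $0\ne\zeta-\kappa\in\mathfrak n_e$ for some $\zeta\in\mathfrak a$ and some scalar $\kappa$. By (E1), the nonzero eigenvalues of $\zeta-\kappa$ are simple. This operator acts as a scalar on the complex 2-dimensional space $E$, so it vanishes there. Its image contains $e$, and therefore $e\perp E$.

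For $e\notin\mathbb Cx$, this determines the quaternionic line $E\subset x^\perp$. Thus all such planes contain the same element $i\pi_E-\frac25iI$, whose compression to $e^\perp$ is noncentral. By Lemma 3.1(a), this element violates (2.1) for a generic completion. So a generic frame is not bad. ∎

## 7. Proof of Theorem A, and the quaternionic examples

*Proof of Theorem A.* In (2) we may assume $\gcd(k,l)=1$, since dividing by a common factor does not change the subgroup.

For $n\ge3$, apply Theorem B with $N=n+1$ and $p=0$. Over $\mathbb C$, the choice $q=(k,l)$ gives $M_{k,l}$, including $T^1\mathbb{CP}^n=M_{1,1}$. Over $\mathbb H$, the choice $q=(1,1)$ gives $T^1\mathbb{HP}^n$, and $q=(1,0)$ gives (3).

Section 5 covers $T^1\mathbb{HP}^2$, $T^1\mathbb{OP}^2$, the space (3) with $n=2$, and the $B^7$-bundle.

The remaining cases of (1)–(3) were known. For $n=2$, the $M_{k,l}$ are Aloff–Wallach spaces. They admit positive curvature [AW], except for the one diffeomorphic to $M_{1,-1}$, which admits almost positive curvature [W]. For $n=1$, we have $T^1\mathbb{CP}^1=\mathbb{RP}^3$, and $T^1\mathbb{HP}^1=T^1S^4$ is treated in [PW].

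Finally, the Kerr–Tapp $\mathbb{CP}^{2n-1}$-bundle is $Sp(n+1)/(Sp(1)\times U(1)\times Sp(n-1))$. Our metric on $Sp(n+1)$ is right $H$-invariant, so this space is the base of a Riemannian submersion from (3). It inherits almost positive curvature by O'Neill's formula. ∎

It remains to list the quaternionic manifolds of Theorem B. If $t\ne1$ fixes a matrix under (1.1), then the $k$-th column of that matrix is supported on $\{j:p_j=q_k\}$. So the action is free exactly when $(p_i,p_j)\ne(q_1,q_2)$ for all $i\ne j$. Put $|p|=\sum p_j$ and $|q|=q_1+q_2$. Up to permutations there are six free actions:

| $(\lvert p\rvert,\lvert q\rvert)$ | $(0,2)$ | $(0,1)$ | $(1,2)$ | $(N,1)$ | $(N,0)$ | $(N-1,0)$ |
|---|---|---|---|---|---|---|
| order of $H^{4N-4}$ | $N$ | $1$ | $1$ | $1$ | $N$ | $1$ |
| first Pontryagin class, up to sign | $4N-8$ | $2N-6$ | $4N-4$ | $6N-6$ | $4N-4$ | $4N-8$ |

To obtain the table, let $u$ generate $H^4(BS)\cong H^4(M)\cong\mathbb Z$. Choosing the two columns in turn presents the quotient $M$, up to homotopy, as an $S^{4N-5}$-bundle over an $S^{4N-1}$-bundle over $BS$. The Euler class of the $S^{4N-5}$-bundle is, up to sign, the $u^{N-1}$-term of $(1+u)^{|p|-|q|}$. The Gysin sequence gives the first row.

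For the second row, embed $V_2(\mathbb H^N)$ in $\mathbb H^{N\times2}$, with normal space $\operatorname{Herm}_2(\mathbb H)$. Then $TM$ is stably associated with the virtual representation $\mathbb H^{N\times2}-\operatorname{Herm}_2(\mathbb H)-\mathfrak{sp}(1)$. Summing the squares of the weights gives the first Pontryagin class
$$\pm\big(4|p|+2(N-1)|q|-4\big)u.$$

Rational Pontryagin classes are homeomorphism invariants by Novikov's theorem. So the six manifolds are pairwise non-homeomorphic for each $N\ge4$. The first two are $T^1\mathbb{HP}^{N-1}$ and Tapp's space (3).
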